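\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ch}{{\mathcal H}}
\newcommand{\sr}{{\mathscr R}}
\newcommand{\sS}{{\mathscr S}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Order of contact at points of low type]{Regular and singular order of contact at points of low type: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McNeal and Mernik showed that the regular and singular type of a point on a real hypersurface in $\C^n$ coincide if the regular type is at most 3, or if it is 4 and the hypersurface is pseudoconvex. A short proof is given that covers these cases together. It uses only Taylor's theorem and the definition of pseudoconvexity.
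\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Fix a point $p$ on a smooth real hypersurface $\ch\subset\C^n$, and a defining function $r$ for $\ch$ near $p$. Write $\sS$ for the germs of non-constant holomorphic maps $\gamma:(\C,0)\to(\C^n,p)$. The orders of vanishing of $\gamma-p$ and of $r\circ\gamma$ at $0$ are denoted $\nu(\gamma)$ and $\nu(r\circ\gamma)$. The regular curves, those with $\nu(\gamma)=1$, form a subset $\sr\subset\sS$. The following invariants go back to D'Angelo \cite{DAngelo82}.

\begin{definition}\label{D:type}
The singular type and the regular type of $p$ are, respectively,
\[
\Delta_1(p)=\sup_{\gamma\in\sS}\frac{\nu(r\circ\gamma)}{\nu(\gamma)}
\qquad\text{and}\qquad
\Delta_1^{reg}(p)=\sup_{\gamma\in\sr}\nu(r\circ\gamma).
\]
\end{definition}

We give a short proof of the following result of McNeal and Mernik \cite{McnMer18}.

\begin{theorem}\label{T:main}
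For a point $p$ on a smooth real hypersurface $\ch\subset\C^n$, the equality $\Delta_1(p)=\Delta_1^{reg}(p)$ holds in each of these cases:
\begin{itemize}
\item[(i)] $\Delta_1^{reg}(p)\leq 3$;
\item[(ii)] $\Delta_1^{reg}(p)=4$ and $\ch$ is pseudoconvex near $p$.
\end{itemize}
\end{theorem}

Neither type depends on $r$ or on the holomorphic coordinates, and $\Delta_1^{reg}(p)\leq\Delta_1(p)$ always. The inequality can be strict, even for pseudoconvex $\ch$: on $\{\re z_1+|z_2^2-z_3^3|^2=0\}$ the origin has regular type 6 and infinite singular type. On boundaries of convex domains equality holds for every value of the type \cite{McNeal92,BoasStraube92}. The pseudoconvex case of type 2 is in \cite{Kohn79}.

The proof in \cite{McnMer18} computes derivatives of $r\circ\gamma$ by the chain rule, with their combinatorial constants. At type 4 this leaves an obstruction term, which is removed by diagonalizing the Levi form and analyzing the cubic terms of $r$ and the components of $\gamma$. Part (ii) also follows from the weighted normal form and quartic tensor of Zaitsev \cite{Zaitsev19}, and from Kamimoto's work on Newton polyhedra \cite{Kamimoto21}.

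The shortest earlier argument we know, and the closest to ours, is D'Angelo's \cite{DAngelo18}. It treats (ii), under a positivity hypothesis weaker than pseudoconvexity, using a Fa\`a di Bruno formula for powers of the Laplacian. Both \cite{McnMer18} and \cite{DAngelo18} quote two results from \cite{DAngelo93}: that a curve of maximal contact can be found in the complex tangent hyperplane, and that pseudoconvexity imposes a positivity condition along arbitrary, possibly singular, curves.

Our proof replaces a curve $\sum_{j\geq M}c_jt^j$ by the parabola $c_Mt+c_{2M}t^2$. This curve is not new. It is used in \cite{McnMer18} for type 3, and a curve built from the same two coefficients is used in \cite{DAngelo18} for type 4. The idea that positivity makes the coefficient of $|t|^4$ the decisive one is also D'Angelo's.

The simplification has two sources. First, one remark about exponents transfers all the needed Taylor coefficients from the curve to the parabola, for every type $\leq4$ at once (Lemma \ref{L:match}). Second, pseudoconvexity is applied only to the parabola, where it has a single monomial to exclude (Lemma \ref{L:psc}). Thus no higher-order chain rule, no normal form involving the Levi form, and no reduction to special curves is needed. The proof quotes no result from the works above.

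\section{Notation}\label{S:notation}

For a smooth function $f$ of $t\in\C$, let $[f]_{a,b}$ be the coefficient of $t^a\bar t^{\,b}$ in its Taylor series at $0$. Thus $\nu(f)>k$ means that $[f]_{a,b}=0$ whenever $a+b\leq k$. For holomorphic $f$ we shorten $[f]_{a,0}$ to $[f]_a$. A monomial is \emph{pure} if it is holomorphic or anti-holomorphic, and \emph{mixed} otherwise.

Take $p=0$. The pure terms of degree $\leq4$ in the Taylor series of $r$ add up to $2\re h$, where $h$ is a holomorphic polynomial with $h(0)=0$ and $dh(0)\neq0$. Use $h$ as the first coordinate. Mixed terms stay mixed under a holomorphic change of coordinates fixing $0$, so
\begin{equation}\label{E:r}
r(z)=2\re z_1+P(z,\bar z)+O(|z|^5),
\end{equation}
where $P$ is a polynomial with only mixed terms. These standard coordinates are used throughout.

Given $\gamma\in\sS$, put $M=\nu(\gamma)$, expand $\gamma$, and define $\zeta$ by
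\begin{equation}\label{E:zeta}
\gamma(t)=\sum_{j\geq M}c_jt^j\quad(c_j\in\C^n),\qquad \zeta(t)=c_Mt+c_{2M}t^2 .
\end{equation}
Since $c_M\neq0$, the curve $\zeta$ belongs to $\sr$.

\section{An example}\label{S:example}

The example in this section only illustrates the proof. It is shown in \cite{McnMer18} that the origin has regular type 4 on the hypersurface defined by
\[
r(z)=2\re z_1+|z_2|^2\re\left(z_2^2-z_3^3\right)+|z_3|^2\re\left(z_3^2\right)-\re\left(z_2^2\bar z_3\right),
\]
although this hypersurface contains the curve $\gamma(t)=(0,t^3,t^2)$. So pseudoconvexity cannot be dropped from (ii). Here $M=2$ and $\zeta(t)=(0,0,t)$, which gives
\[
(r\circ\zeta)(t)=\re\left(t^3\bar t\,\right).
\]
We will see that a term of this form is the only way for $\zeta$ to lose the contact of $\gamma$ through order 4.

\section{A pair of jets}\label{S:jets}

In this section $\ch$ need not be pseudoconvex, and $\gamma$, $M$, $\zeta$ are as in \eqref{E:zeta}.

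\subsection{Matching coefficients}

Nine Taylor coefficients pass unchanged from $r\circ\gamma$ to $r\circ\zeta$:

\begin{lemma}\label{L:match}
If $a,b\in\{0,1,2\}$, then $[r\circ\zeta]_{a,b}=[r\circ\gamma]_{aM,bM}$.
\end{lemma}

\begin{proof}
The remainder in \eqref{E:r} is $O(|t|^5)$ along $\zeta$ and $O(|t|^{5M})$ along $\gamma$, so it affects neither side. By linearity we may therefore replace $r$ by a monomial $z^\alpha\bar z^\beta$. Since
\[
\big[\zeta^\alpha\,\overline{\zeta^\beta}\,\big]_{a,b}=[\zeta^\alpha]_{a}\,\overline{[\zeta^\beta]_{b}}
\]
and likewise for $\gamma$, it is enough to show that $[\zeta^\alpha]_a=[\gamma^\alpha]_{aM}$ for every multi-index $\alpha$ and $a\leq2$.

When $\gamma^\alpha$ is multiplied out, the terms of degree $aM$ come from writing $aM$ as a sum of $|\alpha|$ exponents, each at least $M$. As $a\leq 2$, such a sum is empty, or $M$, or $2M$, or $M+M$. So only $c_M$ and $c_{2M}$ contribute, and $[\gamma^\alpha]_{aM}$ is unchanged when $\gamma(t)$ is replaced by $c_Mt^M+c_{2M}t^{2M}=\zeta(t^M)$. It therefore equals $[\zeta^\alpha]_a$.
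\end{proof}

\subsection{The surviving term}

Through order 4, these nine coefficients are almost all that $r\circ\zeta$ has.

\begin{proposition}\label{P:parabola}
Suppose $\nu(r\circ\gamma)>kM$, where $k\in\{1,2,3,4\}$. If $k\leq3$, then $\nu(r\circ\zeta)>k$. If $k=4$, there is a $\lambda\in\C$ such that
\begin{equation}\label{E:survivor}
(r\circ\zeta)(t)=2\re\left(\lambda t^3\bar t\,\right)+O(|t|^5).
\end{equation}
\end{proposition}

\begin{proof}
Let $a+b\leq k$. If $a,b\leq2$, then $[r\circ\zeta]_{a,b}=0$ by Lemma \ref{L:match} and the hypothesis. By \eqref{E:r}, the pure terms of degree $\leq4$ in $r\circ\zeta$ come from $2\re z_1$ alone. Since $\zeta$ has degree at most 2, there are none of degree 3 or 4. The only pairs $(a,b)$ left are $(3,1)$ and $(1,3)$. These arise only for $k=4$, and the two coefficients are conjugate because $r$ is real.
\end{proof}

\begin{remark}
Lemma \ref{L:match} stops at $a=2$ because $3M=(M+i)+(2M-i)$ brings in further coefficients of $\gamma$. These produce the obstruction term of \cite{McnMer18}. We never compute $\lambda$, so that term does not appear.
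\end{remark}

\section{Proof of Theorem \ref{T:main}}\label{S:proof}

\subsection{Pseudoconvexity}

For $z$ near $0$ and $\xi\in\C^n$, set
\[
\langle\partial r(z),\xi\rangle=\sum_{j}r_{z_j}(z)\,\xi_j,
\qquad
L(z;\xi)=\sum_{j,\ell}r_{z_j\bar z_\ell}(z)\,\xi_j\bar\xi_\ell .
\]
That $\ch$ is pseudoconvex near $0$ means that, for a suitable choice of the sign of $r$,
\begin{equation}\label{E:psc}
L(q;\xi)\geq0\quad\text{for all $q\in\ch$ near $0$ and all $\xi$ with }\langle\partial r(q),\xi\rangle=0 .
\end{equation}
This condition is invariant under holomorphic changes of coordinates. In case (ii) the sign of $r$ is fixed before the coordinates \eqref{E:r} are chosen.

The next lemma is a very special case of \cite[Proposition 2, p.~138]{DAngelo93}. We prove it directly.

\begin{lemma}\label{L:psc}
If \eqref{E:psc} and \eqref{E:survivor} hold, then $\lambda=0$.
\end{lemma}

\begin{proof}
Let $u=r\circ\zeta$. Since $u$ is smooth, its Taylor expansion \eqref{E:survivor} may be differentiated. As $\zeta$ is holomorphic, this gives
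\[
\langle\partial r(\zeta),\zeta'\rangle=u_t=O(|t|^3),
\qquad
L(\zeta;\zeta')=u_{t\bar t}=6\re\left(\lambda t^2\right)+O(|t|^3).
\]
Because $r(\zeta(t))=O(|t|^4)$ and $dr\neq0$, for each small $t$ there is a point $q\in\ch$ with $q=\zeta(t)+O(|t|^4)$. Then $\langle\partial r(q),\zeta'(t)\rangle=O(|t|^3)$. Since $r_{z_1}(q)$ is close to $1$, we can change the first component of $\zeta'(t)$ by $O(|t|^3)$ to get a vector $\xi$ with $\langle\partial r(q),\xi\rangle=0$. As $L$ is smooth, \eqref{E:psc} yields
\[
0\leq L(q;\xi)=L(\zeta;\zeta')+O(|t|^3)=6\re\left(\lambda t^2\right)+O(|t|^3).
\]
If $\lambda\neq0$, this fails as $t\to0$ along a ray on which $\lambda t^2<0$.
\end{proof}

\subsection{Types at most 4: equality}

Assume (i) or (ii), and let $k=\Delta_1^{reg}(0)$, an integer between 1 and 4. If $\Delta_1(0)>k$, some $\gamma\in\sS$ satisfies $\nu(r\circ\gamma)>k\,\nu(\gamma)$. The curve $\zeta\in\sr$ in \eqref{E:zeta} then satisfies $\nu(r\circ\zeta)>k$: in case (i) by Proposition \ref{P:parabola}, and in case (ii) by Proposition \ref{P:parabola} and Lemma \ref{L:psc}. This contradicts the definition of $k$. Hence $\Delta_1(0)\leq\Delta_1^{reg}(0)$, and the reverse inequality holds because $\sr\subset\sS$. \qed

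\begin{remark}
Pseudoconvexity entered only through Lemma \ref{L:psc}. So the conclusion of (ii) holds at any point of regular type 4 at which no regular curve satisfies \eqref{E:survivor} with $\lambda\neq0$.
\end{remark}

\end{document}
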